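# Fusion Rules and Continuum Thresholds in Two-Dimensional QCD at Any $N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-dimensional $\mathrm{SU}(N)$ gauge theory with a massless adjoint Majorana fermion and $N_f$ massless quarks is usually studied with Discretized Light-Cone Quantization (DLCQ). The large-$N$ numerical spectra suggest a continuum above twice the mass of the lightest fermion in every symmetry sector, including the fermionic ones. Exact degeneracies account for it in only one of the four single-trace sectors. We prove that it is present in all four, for every $N\ge3$ as well as at large $N$. This follows from a general rule: the continuum spectrum is closed under fusion of Kac-Moody blocks. We also prove that the lowest massive DLCQ level converges, and we bound its limit. For $N_f=0$ it is a fermion with $\frac92\le \pi M^2/(g^2N)\le6$, while every bosonic excitation has $\pi M^2/(g^2N)\ge8$. For $N_f\geq1$ we find the limit of the whole spectrum. Finally, we show that the large-$N$ $\mathfrak{osp}(1|4)$ supercharges are conserved at every resolution, by obtaining them from exact finite-$N$ charges.

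## 1 Introduction and Summary

Gauge theories in $1+1$ dimensions have served as models for QCD since 't Hooft's solution of the large-$N$ theory with fundamental quarks [1]. Adding an adjoint Majorana fermion gives a much richer spectrum [2,3], which is not known in closed form. Most of what is known comes from DLCQ [4], where one diagonalizes a finite matrix at each resolution $K$ and extrapolates to $K\to\infty$. We consider the massless theory

$$
S=\int d^2x\Big[\operatorname{tr}\Big(-\frac{1}{4g^2}F_{\mu\nu}F^{\mu\nu}+\frac i2\overline\Psi\gamma^\mu D_\mu\Psi\Big)+i\sum_{\alpha=1}^{N_f}\overline q_\alpha\gamma^\mu D_\mu q_\alpha\Big].\tag{1.1}
$$

Kutasov and Schwimmer showed that its light-cone Hamiltonian acts separately on each representation, or block, of the color Kac-Moody algebra [5]. The theory screens [6,7], and one sign of this is a two-particle continuum among the single-trace states, first seen in [8]. Dempsey, Klebanov and Pufu [9] explained the associated exact large-$N$ degeneracies and reached $K=41$. They found the lightest fermion at $M^2\approx5.72\,g^2N/\pi$. They also found a threshold at four times this value for both statistics and both signs of charge conjugation $\mathcal C$. The degeneracies explain this threshold only for $\mathcal C$-odd bosons. In the other three sectors the evidence was numerical, supported by a heuristic argument from [10]. In the meson sector, Ref. [9] found an $\mathfrak{osp}(1|4)$ algebra, whose conservation was checked numerically for $K\le35$.

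Two-body thresholds have also been seen numerically at small $N$ [11] and in conformal truncation [12]. Recently, Sun found one in the vacuum block of a related model in the Veneziano limit, and derived it in an expansion at large $N_f/N$ [13]. Infrared arguments identify which of these theories are gapped [14], and non-invertible symmetries relate their particles to solitons [7,15]. To our knowledge, neither the additional thresholds nor the convergence of the lowest DLCQ level has been proved.

To state our results, define

$$
k=N+N_f,\qquad \kappa=k+N,\qquad \eta=N/\kappa\le\tfrac12 ,
$$

and measure squared masses in units of $g^2\kappa/\pi$. Let $\mathcal M_h$ be the DLCQ mass-squared matrix on the gauge singlets of one block with Sugawara weight $h$, leaving out the vacuum state. For $N_f=0$ we have $h=K/2$, and these matrices make up the full $M^2$. We fix any $r\ge0$ and allow all $N\ge3$ and $0\le N_f\le rN$. The word "uniformly" refers to this family, so it covers both the 't Hooft and Veneziano limits.

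- **(A)** In the adjoint block, the lowest eigenvalue of $\mathcal M_h$ converges uniformly as $h\to\infty$. Its limit $m^2$ is an isolated eigenvalue of a self-adjoint continuum operator $\mathcal M_\infty$, and
$$
(1+\eta)^2\le m^2\le(1+\eta)(1+2\eta).\tag{1.2}
$$
In every other block, $\mathcal M_h\ge4$ for all $h$.

- **(B)** Consider the $\mathcal C$-even part of the vacuum block, either $\mathcal C$ eigenspace of the adjoint block, or one of the blocks $\mathfrak R_2=[20\ldots010]$ and $\overline{\mathfrak R}_2$. In each case the spectrum of $\mathcal M_\infty$ contains $[4m^2,\infty)$. For any $\Lambda$, the largest distance from a point of $[4m^2,\Lambda]$ to the spectrum of $\mathcal M_h$ tends to zero uniformly as $h\to\infty$.

- **(C)** For fixed $N$ and $N_f\ge1$, the spectrum of the full DLCQ operator $M^2$ tends to $\{0\}\cup[m^2,\infty)$ as $K\to\infty$.

- **(D)** The large-$N$ supercharges of [9] commute with $P^-$ for every $K$. They are limits of charges that are exactly conserved at finite $N$.

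Result (B) is the main one. For $N_f=0$ the adjoint block is fermionic and the other blocks listed are bosonic, so (B) covers all four thresholds of [9].

The states behind it consist of two distant copies of the lightest particle. Each carries the adjoint Kac-Moody charge, and the pair can be placed in a block that appears in the fusion of two adjoints. The adjoint itself appears twice, through $f^{abc}$ and $d^{abc}$. This is how two fermions produce a fermionic threshold with either sign of $\mathcal C$.

In Section 2 we rewrite the DLCQ problem in a conformal basis. Section 3 constructs the continuum limit and proves (A). Section 4 proves the fusion rule and (B), and Section 5 proves (C) and (D). Section 6 lists what remains open. A technical step is given in Appendix A.

## 2 Kac-Moody blocks and the conformal basis

### 2.1 Light-cone Hamiltonian

We use the Hamiltonian of [9], with $A_-=0$, $x^-\sim x^-+2\pi L$, and antiperiodic fermions. Let $\mathfrak g$ be the adjoint representation. We take $\operatorname{tr}T^aT^b=\delta^{ab}$, so that $f^{abc}f^{abd}=2N\delta^{cd}$. The current modes obey

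$$
[J^a_n,J^b_{n'}]=if^{abc}J^c_{n+n'}+kn\,\delta^{ab}\delta_{n+n',0},\tag{2.1}
$$

where $J_n$ is called $J(2n)$ in [9]. Then $P^+=K/(2L)$ and $P^-=\frac{g^2L\kappa}{2\pi}H$, and in our units

$$
M^2=\frac K2H,\qquad H=\frac1\kappa\sum_{n\ge1}\frac{J^a_{-n}J^a_n}{n^2}.\tag{2.2}
$$

The Fock space is an orthogonal sum of blocks $\mathcal H_\lambda$. Each is a unitary irreducible module with a primary in the $\mathrm{SU}(N)$ representation $V_\lambda$. The Sugawara generators [16] satisfy

$$
L_0=\frac1\kappa\Big(\frac12J_0^aJ_0^a+\sum_{n\ge1}J^a_{-n}J^a_n\Big),\qquad [L_n,J^a_{n'}]=-n'J^a_{n+n'}.\tag{2.3}
$$

The primary has weight $h_\lambda$, which equals $\eta$ for the adjoint. We call $L_0-h_\lambda$ the level. On each block $K/2-L_0$ is a non-negative constant, which vanishes if $N_f=0$. The matrix $\mathcal M_h$ is $hH$, restricted to the singlets with $L_0=h$.

On the vacuum and adjoint blocks, $\mathcal C$ is a unitary involution implementing $T\to-T^{\mathsf T}$. It also acts on uncontracted color indices. By a *sector* we mean a block or one of these $\mathcal C$ eigenspaces.

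### 2.2 Removing one current

Fix a sector. Let $\mathcal S$ be its space of singlets, without the vacuum state. Let $\mathcal S'$ be the space of invariant vectors in $\mathfrak g\otimes\mathcal H_\lambda$, with the same $\mathcal C$ eigenvalue if one is specified. Under $L_0,L_{\pm1}$, both are sums of unitary $\mathfrak{sl}(2,\mathbb R)$ representations $\mathcal D_\delta$ of lowest weight $\delta>0$.

The representation $\mathcal D_1$ has an orthonormal basis $e_1,e_2,\ldots$. Its generators act by $\ell_0e_n=ne_n$ and $\ell_{-1}e_n=\sqrt{n(n+1)}\,e_{n+1}$, with $\ell_1=\ell_{-1}^\dagger$. Define

$$
\mathsf J:\mathcal S\to\mathcal D_1\otimes\mathcal S',\qquad \mathsf J\psi=\sum_{n\ge1}e_n\otimes\frac{J_n^a\psi}{\sqrt{\kappa n}} .\tag{2.4}
$$

From $J_nL_{\pm1}=L_{\pm1}J_n+nJ_{n\pm1}$ and $J_0\psi=0$, we see that $\mathsf J$ intertwines the $\mathfrak{sl}(2,\mathbb R)$ actions. Moreover,

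$$
H=\mathsf J^\dagger\ell_0^{-1}\mathsf J,\qquad L_n=\mathsf J^\dagger\ell_n\mathsf J\quad(n=0,\pm1).\tag{2.5}
$$

For $n=0$ the second identity is (2.3) on singlets. The cases $n=\pm1$ follow by commuting with $L_{\pm1}$.

The same block also describes the theory on an infinite light front. There the momenta of the whole state and of the removed current are

$$
P=2L_0-L_1-L_{-1},\qquad \hat p=2\ell_0-\ell_1-\ell_{-1}.
$$

The Hamiltonian, proportional to $\int_0^\infty dp\,J(p)^\dagger J(p)/p^2$, becomes $\mathsf J^\dagger\hat p^{-1}\mathsf J$.

### 2.3 Mass matrix in the conformal basis

Using $\mathcal D_1\otimes\mathcal D_\delta=\mathcal D_{\delta+1}\oplus\mathcal D_{\delta+2}\oplus\cdots$, we write

$$
\mathcal S=\bigoplus_\Delta Q_\Delta\otimes\mathcal D_\Delta,\qquad
\mathcal S'=\bigoplus_\delta W_\delta\otimes\mathcal D_\delta,\qquad
\mathcal D_1\otimes\mathcal S'=\bigoplus_\Delta Q'_\Delta\otimes\mathcal D_\Delta ,\tag{2.6}
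$$

with $Q'_\Delta=\bigoplus_{\delta\le\Delta-1}W_\delta$. All multiplicity spaces are finite dimensional, and $\Delta>1$. Set $Q=\bigoplus Q_\Delta$ and $Q'=\bigoplus Q'_\Delta$. By Schur's lemma, $\mathsf J$ acts through matrices $j_\Delta:Q_\Delta\to Q'_\Delta$, whose direct sum we call $j$. We call a vector *finite* if it involves finitely many weights, meaning values of $\Delta$ in $Q,Q'$ and values of $L_0$ elsewhere.

The singlets of weight $h$ are identified with $\bigoplus_{\Delta\le h}Q_\Delta$. At this weight the momentum fraction $\ell_0/h$ is an operator $X_h$ on $\bigoplus_{\Delta\le h}Q'_\Delta$. Diagonalizing $P$ instead gives $\mathcal S=L^2(\mathbb R_+)\otimes Q$ and $\hat p=P\otimes X_\infty$, where $X_\infty$ acts on $Q'$.

The Clebsch-Gordan coefficients in these two bases are Hahn and Jacobi polynomials [17]. Explicitly, $X_h$ and $X_\infty$ preserve $\delta$. With standard phases, they act as multiplication by $x$ in the basis of orthonormal polynomials of degree $\Delta-\delta-1$, for the probability measures proportional to

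$$
\sum_{n=1}^{h-\delta}\frac{n\,\Gamma(h+\delta-n)}{\Gamma(h-\delta-n+1)}\;\big(\text{unit mass at }x=n/h\big)
\qquad\text{and}\qquad x(1-x)^{2\delta-1}dx\ \text{ on }[0,1].\tag{2.7}
$$

The moments of order $-1,0,1,\ldots$ of the first measure converge to those of the second, locally uniformly in $\delta>0$. Hence the matrix elements of $X_h^{\pm1}$ between finite vectors converge to those of $X_\infty^{\pm1}$. Since $0\le X_h\le1$, we also have $X_h\to X_\infty$ strongly, where $X_h$ is extended by zero.

Equation (2.5) now reads

$$
\mathcal M_h=j^\dagger X_h^{-1}j,\qquad j^\dagger X_hj=1 .\tag{2.8}
$$

The second relation is a momentum sum rule. It also holds for $h=\infty$, between finite vectors.

We will need the diagonal entries of $X_h$. The Casimir of $\mathcal D_\delta$ is $\delta(\delta-1)$, which vanishes for $\mathcal D_1$. The projection theorem for the vector operator $\ell_n$ therefore gives, independently of $h$,

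$$
(X_h)_{\Delta\Delta}=\frac12\left(1-\frac{\delta(\delta-1)}{\Delta(\Delta-1)}\right)\quad\text{on }W_\delta\subset Q'_\Delta .\tag{2.9}
$$

## 3 Continuum limit and the lightest state

### 3.1 The continuum operator

Define $A=X_\infty^{-1/2}j$ on $Q$ and $\mathbf A=\hat p^{-1/2}\mathsf J$ on $\mathcal S$, with their maximal domains. That is, $A$ and $\mathbf A$ are the adjoints of the densely defined maps

$$
X_\infty^{1/2}u\mapsto j^\dagger u,\qquad \hat p^{1/2}u\mapsto\mathsf J^\dagger u\qquad(u\text{ finite}).\tag{3.1}
$$

They are closed, and the vectors on the left of (3.1) form cores for $A^\dagger$ and $\mathbf A^\dagger$. In Appendix A we show that finite vectors form cores for $A$ and $\mathbf A$, and that $\mathbf A=P^{-1/2}\otimes A$. The continuum mass operator and Hamiltonian are the self-adjoint operators

$$
\mathcal M_\infty=A^\dagger A,\qquad \mathbf H=\mathbf A^\dagger\mathbf A=P^{-1}\otimes\mathcal M_\infty .\tag{3.2}
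$$

For $N_f=0$, restricting the quadratic form of $\mathcal M_\infty$ to $\Delta\le\Delta_{\max}$ gives the conformal truncation used in [12].

We will locate spectrum using first-order equations. For any closed, densely defined $A$, the operators $(A^\dagger A+1)^{-1/2}$ and $(A^\dagger A+1)^{-1/2}A^\dagger$ have norm at most one. Therefore

$$
\big\|(A^\dagger A-\mu)(A^\dagger A+1)^{-1/2}\psi\big\|\le\|A\psi-\chi\|+\|A^\dagger\chi-\mu\psi\| .\tag{3.3}
$$

If the right side is small for a unit vector $\psi$, then $A^\dagger A$ has spectrum near $\mu$.

### 3.2 Bounds on the masses

For $x>0$ and real $c$ we have $1/x\ge2c-c^2x$. Combined with (2.8), this gives

$$
\mathcal M_h\ge2c\,j^\dagger j-c^2\tag{3.4}
$$

for finite $h$, and on finite vectors for $h=\infty$. To bound $j^\dagger j$, we use the diagonal block $j_\Delta^\dagger(X_h)_{\Delta\Delta}\,j_\Delta=1$ of the sum rule.

If the primary is not an adjoint, then $\mathcal S'$ has no vectors at level zero, so $\delta\ge1$. By (2.9), $(X_h)_{\Delta\Delta}\le\frac12$, and hence $j^\dagger j\ge2$. Taking $c=2$ gives $\mathcal M_h\ge4$. The state $J^a_{-1}J^a_{-1}|0\rangle$ saturates this bound.

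In the adjoint block, $\delta(\delta-1)\ge-\eta(1-\eta)$ and $\Delta\ge1+\eta$. The same argument gives

$$
j_\Delta^\dagger j_\Delta\ge\frac{2\Delta(\Delta-1)}{\Delta(\Delta-1)+\eta(1-\eta)}\ge\max\Big\{1+\eta,\ 2-\frac{1}{2(\Delta-\frac12)^2}\Big\}.\tag{3.5}
$$

Choosing $c=1+\eta$ and $c=2$, we find

$$
\mathcal M_h\ge(1+\eta)^2,\qquad \mathcal M_h\ge4-Z,\qquad Z\equiv\frac{2}{(\Delta-\frac12)^2}.\tag{3.6}
$$

By the core property, all these lower bounds on $\mathcal M_h$ extend to $\mathcal M_\infty$.

For an upper bound, take the normalized singlet proportional to $J^a_{-1}|a\rangle$, where $|a\rangle$ is the adjoint primary. It has $\Delta=1+\eta$, and $j$ maps it to the constant polynomial with $\delta=\eta$. In the continuum measure (2.7), $\langle x\rangle=1/(1+\eta)$ and $\langle x^{-1}\rangle=1+2\eta$. By (2.8), the expectation value of $\mathcal M_\infty$ is $(1+\eta)(1+2\eta)\le3$.

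The operator $Z$ is compact on $Q$. By the min-max principle, the spectrum of $\mathcal M_\infty$ below $4$ is therefore discrete. It is not empty, and its lowest point $m^2$ is an isolated eigenvalue obeying (1.2).

### 3.3 Convergence of DLCQ

To obtain uniform statements, we let the theory vary together with $h$. Take any sequence of theories in our family, and either the adjoint block or one of the sectors in (B).

Level $n$ of the block is spanned by a bounded number of images of $\mathfrak g^{\otimes q}$ with $q\le n+2$, and $\mathfrak g^{\otimes q}$ has at most $q!$ invariants. Thus $\dim Q_\Delta$ and $\dim W_\delta$ are bounded at each level, independently of $N$. Also $\|j_\Delta\|^2\le\Delta$, by (2.5) and $\ell_0\geq1$. We can therefore pass to a subsequence along which, level by level, the dimensions stabilize and the weights and matrices $j_\Delta$ converge.

Since $\eta\ge1/(2+r)$, the limiting weights still obey $\delta>0$ and $\Delta>1$. The limiting data satisfy the sum rule and define $\mathcal S$, $\mathcal S'$ and $\mathsf J$ through (2.6). Sections 3.1 and 3.2 and Appendix A apply to them unchanged. A constant sequence describes fixed $N$, and $N\to\infty$ describes a planar limit.

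Let $\mathcal M^{(i)}$ be the mass operator of the $i$th theory at weight $h_i\to\infty$, where $h_i=\infty$ is allowed. Write $j_i$ and $X_i$ for its ingredients, and let $\mathcal M_\infty$ refer to the limiting data. We claim:

1. Every point of the spectrum of $\mathcal M_\infty$ is a limit of spectral points of $\mathcal M^{(i)}$.
2. If eigenvalues $\mu_i$ of $\mathcal M^{(i)}$ converge to $\mu<4$, then $\mu$ is an eigenvalue of $\mathcal M_\infty$.

For the first claim, let $\mu$ be in the spectrum and let $\epsilon>0$. By the spectral theorem and the two core properties, there are finite vectors $\psi\in Q$ and $u\in Q'$ with $\|\psi\|=1$ and

$$
\|X_\infty^{-1/2}(j\psi-X_\infty u)\|<\epsilon,\qquad\|j^\dagger u-\mu\psi\|<\epsilon .
$$

These norms involve only finitely many matrix elements of $j$ and $X_\infty^{\pm1}$. The same inequalities therefore hold with $j_i$ and $X_i$ for large $i$, and (3.3) gives the claim.

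For the second claim, let $\psi_i$ be unit eigenvectors. The vectors $\chi_i=X_i^{-1/2}j_i\psi_i$ have $\|\chi_i\|^2=\mu_i$. Along a subsequence, $\psi_i$ and $\chi_i$ have weak limits $\psi$ and $\chi$. By (3.6), $\langle\psi_i,Z\psi_i\rangle\ge4-\mu_i$, so compactness of $Z$ forces $\psi\ne0$.

Since $X_i^{1/2}\to X_\infty^{1/2}$ strongly, we get $A\psi=\chi$. For finite $\phi$, the same reasoning shows that $X_i^{-1/2}j_i\phi\to A\phi$ weakly. The norms converge too, so this convergence is strong. The eigenvalue equation then gives $\langle A\phi,A\psi\rangle=\mu\langle\phi,\psi\rangle$. Finite vectors form a core, so $\mathcal M_\infty\psi=\mu\psi$.

Together, the claims show that in the adjoint block the lowest eigenvalue of $\mathcal M^{(i)}$ tends to the $m^2$ of the limiting data. This holds both for finite $h_i\to\infty$ and for $h_i=\infty$. Any sequence violating uniform convergence would have a subsequence contradicting this. We have proved (A).

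## 4 Threshold states from fusion

### 4.1 Approximate eigenstates

To separate two particles in space, we need wave packets. For $p>0$, call $(\Psi,\chi)$ an *$\epsilon$-solution* at $(p,E)$ if $\Psi\in\mathcal S$ is a unit vector and

$$
\|(P-p)\Psi\|\le\epsilon,\qquad\|\mathbf A\Psi-\chi\|\le\epsilon,\qquad\|\mathbf A^\dagger\chi-E\Psi\|\le\epsilon .\tag{4.1}
$$

Suppose these exist for every $\epsilon$. Then (3.3) places $(p,E)$ in the joint spectrum of the commuting operators $P$ and $\mathbf H$, so $pE$ is in the spectrum of $\mathcal M_\infty$.

Conversely, if $pE$ is in that spectrum, the spectral theorem provides $\epsilon$-solutions. By (3.1) and Appendix A, we may take $\Psi$ finite and $\chi=\hat p^{1/2}u$ with $u$ finite. We call such a solution finite.

### 4.2 Seeds and the fusion rule

Let $z$ be the complexified light-front coordinate, and let $\zeta=(z-i)/(z+i)$. The operator $P$ generates translations of $z$. For $\varphi=\sum\hat\varphi_n\zeta^n$, set $J^a(\varphi)=\sum\hat\varphi_nJ^a_n$. Then $J^a(\varphi)^\dagger=J^a(\varphi^*)$, where $\varphi^*(z)=\overline{\varphi(\bar z)}$, and

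$$
[J^a(\varphi),J^b(\sigma)]=if^{abc}J^c(\varphi\sigma)+k\,\delta^{ab}\omega(\varphi,\sigma),\qquad\omega(\varphi,\sigma)=\oint\frac{\sigma\,d\varphi}{2\pi i}.\tag{4.2}
$$

These operators will act only on smooth vectors, meaning those in the domain of every power of $L_0$. We call a rational function *regular* if it has no pole in the closed upper half-plane, including infinity. We write $\varphi^R(z)=\varphi(z-R)$.

Given three blocks $\lambda_1,\lambda_2,\lambda$, a *seed* at separation $R$ is a smooth unit vector $\Xi\in V_{\lambda_1}^*\otimes V_{\lambda_2}^*\otimes\mathcal H_\lambda$ such that

$$
J^b(\varphi)\,\Xi=-\big[\varphi(i)\,t_1^b+\varphi(i+R)\,t_2^b\big]\Xi\qquad\text{for regular }\varphi .\tag{4.3}
$$

Here $t_1^b$ and $t_2^b$ are the generators on the first two factors. Equation (4.3) is the Ward identity for primary fields at $i$ and $i+R$ fused into the block $\lambda$. This is the usual notion of a chiral vertex operator [18].

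We will prove the following **fusion rule**. If seeds exist for arbitrarily large $R$, and $m_s^2$ is in the spectrum of $\mathcal M_\infty$ in the block $\lambda_s$ for $s=1,2$, then

$$
\big[(m_1+m_2)^2,\infty\big)\subset\operatorname{spec}\mathcal M_\infty\quad\text{in the block }\lambda .\tag{4.4}
$$

The seeds needed for (B) can be built explicitly. Realize (2.1) with $k\ge3$ flavors of free fundamental fermions $v_\alpha$. For $\alpha\ne\beta$, the field $\mathcal O^a_{\alpha\beta}=v_\alpha^\dagger T^av_\beta$ is an adjoint primary. Put $\zeta_R=\zeta(i+R)$. Since $|\zeta_R|<1$, the vector

$$
\mathcal O^b_{\alpha\beta}(\zeta_R)\,\mathcal O^a_{12}(0)|0\rangle\tag{4.5}
$$

is smooth, and it obeys (4.3). So does its orthogonal projection onto any block, which is nonzero if (4.5) overlaps the primary of that block. There are three cases.

- For $(\alpha\beta)=(21)$, the overlap with $|0\rangle$ is a nonzero multiple of $\delta^{ab}$.
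- For $(\alpha\beta)=(23)$, the overlap with the adjoint primary $\mathcal O^c_{13}(0)|0\rangle$ is a nonzero multiple of $\operatorname{tr}T^aT^bT^c$.
- For $(\alpha\beta)=(13)$ there are no contractions, and the lowest component $\mathcal O^b_{13}(0)\mathcal O^a_{12}(0)|0\rangle$ is primary. It is antisymmetric in the color indices of the two $v_1^\dagger$. Its traceless part symmetric in the other two indices is $\mathfrak R_2$ or $\overline{\mathfrak R}_2$. The choice $(\alpha\beta)=(32)$ gives the conjugate.

In the first two cases (4.3) is invariant under $\mathcal C$, so we can project further onto its eigenspaces. The tensor $\delta^{ab}$ is even. The tensor $\operatorname{tr}T^aT^bT^c$ has an $f^{abc}$ part and a $d^{abc}$ part of opposite parities, both nonzero for $N\ge3$. Thus every sector in (B) contains a seed for two adjoints, at every $R>0$.

### 4.3 Dressing the seed

We now act on $\Xi$ with currents to build a particle near each insertion. To avoid uncontrolled powers of $N$, we restrict the operations allowed.

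Consider invariant tensors $v\in U\otimes\mathcal H$, where the finite-dimensional unitary representation $U$ carries the uncontracted color indices. The operation

$$
\big(a(\varphi)v\big)^b=\kappa^{-1/2}J^b(\varphi)\,v\tag{4.6}
$$

adds an adjoint index, and its adjoint $a^\dagger(\varphi)$ contracts one. An *index map* is an $\mathrm{SU}(N)$-equivariant linear map acting on $U$ alone. A *word* is a product of these three kinds of operation, with functions taken from the span of

$$
\varphi_n=\zeta^n-1,\qquad n\ge1 .
$$

This span consists of the rational functions that vanish at infinity and have a pole only at $z=-i$.

Two index maps occur repeatedly. The map $\kappa^{-1/2}f^{abc}:\mathfrak g\otimes\mathfrak g\to\mathfrak g$ has norm $\sqrt{2\eta}\le1$. The map $\kappa^{-1/2}t^b:V_\lambda^*\to\mathfrak g\otimes V_\lambda^*$ has norm $\sqrt{2h_\lambda}$.

**Words generate all finite tensors.** Let $\xi\in V_\lambda^*\otimes\mathcal H_\lambda$ be the invariant unit vector at level zero. We claim that every finite invariant tensor $v$ is a sum of words acting on $\xi$, using only $a^\dagger$ and index maps.

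At level zero, Schur's lemma shows that $v$ is obtained from $\xi$ by an index map of norm $\|v\|$. At level $n>0$, the operator $Y=L_0-J_0^aJ_0^a/(2\kappa)$ is positive definite, since the block has no other primaries. By (2.3),

$$
v=\sum_{n'=1}^{n}a^\dagger(\zeta^{n'})\,v_{n'},\qquad v_{n'}=a(\zeta^{n'})Y^{-1}v,\qquad\sum_{n'}\|v_{n'}\|^2=\langle v,Y^{-1}v\rangle .\tag{4.7}
$$

The tensors $v_{n'}$ have lower level. We also have $a^\dagger(\zeta^{n'})=a^\dagger(\varphi_{n'})+a^\dagger(1)$, and on invariant tensors $a^\dagger(1)$ can be replaced by an index map. The claim follows by induction.

In the adjoint block this construction is uniform. For $v$ in $\mathcal S$ or $\mathcal S'$, the index spaces are $\mathfrak g^{\otimes q}$ with $q\le n+1$, and the map replacing $a^\dagger(1)$ has norm at most $q$. At level $n$, every highest weight is dominated by $n+1$ times the highest root. Hence $J_0^aJ_0^a\le2(n+1)(N+n)$, which gives $Y\ge n(k-n-1)/\kappa$. This is at least $\frac14$ for $k\ge2n+2$, and only finitely many theories have smaller $k$.

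So for $v$ of bounded level and norm, the number of words, their lengths, and the norms of their index maps are uniformly bounded. If $v$ has definite $\mathcal C$ parity, so does each word.

**Distant words decouple.** Give each operation and each index a type $s=1,2$, and let operations of type $s$ act only on indices of type $s$. Such a word $w$ can be evaluated in two ways:

- On $\Xi_0=\xi_1\otimes\xi_2$, with type $s$ using the currents of $\mathcal H_{\lambda_s}$. The two types then commute.
- On a seed $\Xi$, using the currents of $\mathcal H_\lambda$, with $\varphi$ replaced by $\varphi^R$ in operations of type 2.

For two words with the same final indices, we claim that

$$
\langle w\Xi,w'\Xi\rangle=\langle w\Xi_0,w'\Xi_0\rangle+O(1/R).\tag{4.8}
$$

The implied constant depends only on the lengths of the words, their functions, and upper bounds on $h_{\lambda_s}$ and the norms of the index maps. It does not otherwise depend on $N$ or on the seed.

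To see this, we normal order $\langle\Xi,w^\dagger w'\Xi\rangle$. By (4.2), moving $a(\varphi)$ to the right of $a^\dagger(\sigma)$ produces the extra terms

$$
v^a\mapsto\frac{i}{\kappa}f^{bac}J^c(\varphi\sigma^*)\,v^a+\frac k\kappa\,\omega(\varphi,\sigma^*)\,v^b .\tag{4.9}
$$

Partial fractions give $\varphi\sigma^*=\tilde\varphi+\tilde\sigma^*$, where $\tilde\varphi$ and $\tilde\sigma$ vanish at infinity and have poles only where $\varphi$ and $\sigma$ do. Each term of (4.9) thus contains at most one $a$ or $a^\dagger$, and an index map of norm at most one. When an $a$ reaches the ket, or an $a^\dagger$ reaches the bra, (4.3) turns it into bounded index maps. After a bounded number of steps we have a sum of terms $\langle\Xi,T\Xi\rangle$, where each $T$ acts on $V^*_{\lambda_1}\otimes V^*_{\lambda_2}$ and has bounded norm.

Call a step *mixed* if it applies (4.9) to different types, or evaluates a function at the insertion point of the other type. Its coefficient is $O(1/R)$, because all the functions vanish at infinity. The terms with no mixed step are exactly those that arise for $\Xi_0$. In these terms $T$ commutes with separate color rotations of the two factors. It is therefore a multiple of the identity, and has the same expectation value in $\Xi$ and $\Xi_0$. This proves (4.8).

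In particular, any linear relation among words acting on $\Xi_0$ holds on $\Xi$ up to a vector of norm $O(R^{-1/2})$. For finite tensors $v_s=w_s\xi_s$, with $w_s$ the sums of words constructed above, we write $[v_1,v_2]=w_1w_2\Xi$.

### 4.4 Two distant particles

Take finite $\epsilon$-solutions $(\psi_s,\hat p^{1/2}u_s)$ at $(p_s,E_s)$ in the blocks $\lambda_s$, and write $u_s=\sum_ne_n\otimes u_{s,n}$. Let $e_n^R\in\mathcal D_1$ be the translate of $e_n$ by $R$. Our two-particle state is

$$
\Psi=[\psi_1,\psi_2],\qquad u=\sum_ne_n\otimes[u_{1,n},\psi_2]+\sum_ne_n^R\otimes[\psi_1,u_{2,n}],\qquad\chi=\hat p^{1/2}u .\tag{4.10}
$$

To check (4.1) we must compute $\mathsf J\Psi$. Let $\nu$ exceed the levels of $\psi_1,\psi_2$ and the total pole order in each word of $\Psi$. By the *jets* of a regular function we mean its Taylor coefficients through order $\nu$ at $i$ and at $i+R$.

If the jets of $\varphi$ vanish, then commuting $a(\varphi)$ to the right shows that it annihilates $\Psi$. It likewise annihilates every vector obtained partway through one of the words of $\Psi$. For large $R$, arbitrary jets can be matched by a combination of $\varphi_n$ and $\varphi_n^R$ with $n\le\nu+1$. The coefficients are bounded by a constant times the jets, because the interpolation matrix is a fixed invertible matrix plus $O(1/R)$. By (4.8), inserting $a(\varphi)$ anywhere in a word of $\Psi$ therefore gives a vector bounded by a constant times the jets of $\varphi$.

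A vector $\sum c_ne_n\in\mathcal D_1$ represents the functional $\varphi\mapsto\sum\sqrt n\,c_n\hat\varphi_n$. In this sense $\mathsf J\Psi$ represents $\varphi\mapsto a(\varphi)\Psi$, which depends only on the jets and vanishes on constants. The vectors $e_n/\sqrt n$ and $e_n^R/\sqrt n$ represent the $n$th Taylor coefficients in $\zeta$ and $\zeta^R$. The only remaining functional is $\varphi(i+R)-\varphi(i)$, represented by $\gamma=\sum_n\zeta_R^ne_n/\sqrt n$. Hence, exactly,

$$
\mathsf J\Psi=\sum_{n\le\nu}e_n\otimes y_n+\sum_{n\le\nu}e_n^R\otimes y'_n+\gamma\otimes y_0 .\tag{4.11}
$$

Up to words with $O(1/R)$ coefficients, interpolation gives

$$
y_n=\frac{a(\varphi_n-\varphi_{\nu+1})\Psi}{\sqrt n},\qquad y'_n=\frac{a(\varphi^R_n-\varphi^R_{\nu+1})\Psi}{\sqrt n},\qquad y_0=-a(\varphi^R_{\nu+1})\Psi .\tag{4.12}
$$

Evaluated on $\Xi_0$, these three expressions equal $(\mathsf J\psi_1)_n\otimes\psi_2$, $\psi_1\otimes(\mathsf J\psi_2)_n$, and zero.

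The last term of (4.11) describes electric flux stretched between the particles. Direct computation gives $\hat p\gamma=e_1-e_1^R$. A vector with components $\sqrt n\,\hat\varphi_n$ has $\langle\hat p\rangle=\frac1\pi\int_{\mathbb R}|\varphi'|^2$, by (A.1). For regular $\varphi$ we also have

$$
|\varphi(i+R)-\varphi(i)|^2\le R\int_{\mathbb R+i}|\varphi'|^2\le R\int_{\mathbb R}|\varphi'|^2 .
$$

By duality,

$$
\|\hat p^{-1/2}\gamma\|^2\le\pi R .\tag{4.13}
$$

This is the linear Coulomb potential. Because of it, the estimate $\|y_0\|=O(R^{-1/2})$ supplied by (4.8) is too weak. We now show that

$$
\|y_0\|=O(1/R).\tag{4.14}
$$

We have $y_0=a(\sigma)\Psi$ for any regular $\sigma$ that equals $0$ at $i$ and $1$ at $i+R$, both through order $2\nu$. Commute $J^b(\sigma)$ to the right. No central terms arise, since $d\sigma$ cancels every pole. There are three kinds of contribution.

- A current $J^a(\varphi^*)$ of type 1 produces the function $\sigma\varphi^*$. This is regular, with jets $O(1/R)$.
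- A current of type 2 produces $\varphi^{R*}+(\sigma-1)\varphi^{R*}$. The second piece is again regular, with jets $O(1/R)$.
- On the seed, $J^b(\sigma)$ gives $-t_2^b$.

Each regular piece contributes the bounded map $\kappa^{-1/2}f^{bac}$ times an operator $a$ with jets $O(1/R)$, so its norm is $O(1/R)$. The remaining terms rotate all the type 2 currents together with the second index of $\Xi$. Since $\psi_2$ is a singlet, these indices are contracted with an invariant tensor, and the terms cancel exactly. This proves (4.14). The flux term therefore contributes only $O(R^{-1/2})$ to $\mathbf A\Psi$.

For smooth $v\in\mathcal S'$ we have $J_0^av^a=0$. Hence $\mathsf J^\dagger(e_n\otimes v)=a^\dagger(\varphi_n)v/\sqrt n$, and the same holds for the translates. It follows that $\mathbf A^\dagger\chi=\mathsf J^\dagger u$ and $P\Psi=\mathsf J^\dagger\hat p\,\mathsf J\Psi$ are finite sums of words. Up to $O(R^{-1/2})$, equations (4.8) and (4.12) give $\|\Psi\|=1$ and

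$$
P\Psi=[P\psi_1,\psi_2]+[\psi_1,P\psi_2],\qquad\mathbf A^\dagger\chi=[\mathsf J^\dagger u_1,\psi_2]+[\psi_1,\mathsf J^\dagger u_2].\tag{4.15}
$$

Similarly, apart from the flux term, $\mathbf A\Psi-\chi=\hat p^{-1/2}(\mathsf J\Psi-\hat pu)$ is a finite sum over $\hat p^{-1/2}e_n$ plus a finite sum over $\hat p^{-1/2}e_n^R$. Translations commute with $\hat p$. By (4.8), the norms of these two sums therefore tend to $\|\hat p^{-1/2}(\mathsf J\psi_s-\hat pu_s)\|\le\epsilon$.

All three norms in (4.1), evaluated at $(p_1+p_2,E_1+E_2)$, are thus at most $2\epsilon+O(R^{-1/2})$. In the vacuum block, $\Psi$ may have a component along $|0\rangle$. The first inequality makes it small, and removing it increases none of the three norms.

Taking $R\to\infty$ and then $\epsilon\to0$, with $E_s=m_s^2/p_s$, we conclude that

$$
(p_1+p_2)\left(\frac{m_1^2}{p_1}+\frac{m_2^2}{p_2}\right)\in\operatorname{spec}\mathcal M_\infty .\tag{4.16}
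$$

As $p_1/p_2$ varies, the left side takes every value from $(m_1+m_2)^2$ upward. This proves the fusion rule (4.4).

### 4.5 Thresholds at finite and large $N$

Take both particles in the adjoint block, with mass $m$ and the same $\mathcal C$ parity. Then (4.10) lies in the same sector as its seed. The seeds of Section 4.2 give the first statement of (B).

Suppose the uniform statement failed in some sector. There would then be a sequence of theories, weights $h_i\to\infty$, and points $\mu_i\in[4m_i^2,\Lambda]$ staying a fixed distance from the spectrum of $\mathcal M^{(i)}$. Pass to a subsequence along which $\mu_i\to\mu$, and along which the data of this sector and of both adjoint sectors converge. By Section 3.3, $m_i$ tends to the mass $m$ of the limiting data. So $\mu=m^2/p_1+m^2/p_2$ for some $p_1+p_2=1$.

Choose finite $\epsilon$-solutions of equal parity at $(p_s,m^2/p_s)$ for the limiting adjoint data. For large $i$ they give $2\epsilon$-solutions of the $i$th theory, with bounded level and norm. The constants in Sections 4.3 and 4.4 are then independent of $i$. For small $\epsilon$, a single value of $R$ therefore gives $5\epsilon$-solutions $(\Psi_i,\chi_i)$ at $(1,\mu)$ for all large $i$.

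By (4.10) and (4.11), both $\|\chi_i\|$ and $\langle\Psi_i,L_0\Psi_i\rangle=\|\ell_0^{1/2}\mathsf J\Psi_i\|^2$ are bounded. Along a further subsequence, $\Psi_i$ therefore converges in norm, while $\chi_i$ and the three error vectors in (4.1) converge weakly. Testing against finite vectors, and using the core properties, shows that the limit is a $5\epsilon$-solution for the limiting data.

Since $\epsilon$ was arbitrary, $\mu$ lies in the spectrum of the limiting $\mathcal M_\infty$. This contradicts the first claim of Section 3.3, and (B) is proved.

Uniformity lets us take $N\to\infty$ before $K\to\infty$, as was done in [9]. In that limit, the vacuum and adjoint blocks split into single-trace and multi-trace states. A multi-trace state contains an extra trace from the vacuum block, and large-$N$ factorization makes $H$ additive over traces [5,9]. By (A), such states have $M^2\ge(m+2)^2-o(1)$ as $K\to\infty$.

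Because $m\le\sqrt3<2$, the window $[4m^2,(m+2)^2)$ is not empty, and the levels filling it are single-trace. They are the additional threshold states of [9]: the $\mathcal C$-even bosons and the fermions of both parities.

## 5 The theory with massless quarks

### 5.1 Limit of the spectrum

For $N_f\ge1$, an eigenvalue $\mu$ of $\mathcal M_h$ gives $M^2=(K/2h)\mu$, with $K\ge2h$. The only other states are singlet primaries. They are massless and occur at every $K\ge2$ [9].

Since $\mu\ge1$, a bounded value of $M^2$ at large $K$ requires large $h$. By (A), there are then no limit points in $(0,m^2)$.

Conversely, the lowest mode of the adjoint fermion creates an adjoint primary at $K=1$. There is another at $K=2$, namely $(NJ^a_{\mathrm{fund},-1}-N_fJ^a_{\mathrm{adj},-1})|0\rangle$, built from the two contributions to the current. The first creation mode of the quark number current is injective, commutes with the color currents, and raises $K$ by two. So adjoint primaries exist at every $K\ge1$.

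We can therefore arrange $2h/K\to x$ for any $x\in(0,1]$. The lowest eigenvalue in that block gives $M^2\to m^2/x$. This proves (C).

### 5.2 Conservation of the $\mathfrak{osp}(1|4)$ supercharges

We now use the oscillators of [9]. For odd $n>0$, the operators $B_{ij}(n)$, $C_{\alpha i}(n)$ and $D_{i\alpha}(n)$ annihilate adjoint, antifundamental and fundamental quanta. The negative modes are $B_{ij}(-n)=B^\dagger_{ji}(n)$, $C_{\alpha i}(-n)=D^\dagger_{i\alpha}(n)$ and $D_{i\alpha}(-n)=C^\dagger_{\alpha i}(n)$. A single-trace meson has the form $C^\dagger B^\dagger\cdots B^\dagger D^\dagger|0\rangle$. Two of the supercharges act on its left end,

$$
q^L_\pm=\frac{1}{\sqrt{2N}}\sum_{n_1,n_2>0}\Big[C^\dagger_j(n_1+n_2\pm1)B_{ij}(n_1)C_i(n_2)+C_j^\dagger(n_1)B^\dagger_{ji}(n_2)C_i(n_1+n_2\mp1)\Big],\tag{5.1}
$$

and $q^R_\pm$ act similarly on its right end.

Appendix A of [9] notes that such terms occur in the modes of $v^\dagger\psi v$, where $v$ and $\psi$ are the right-moving quark and adjoint fields. We use flavor to isolate one end of the meson. For $\alpha\ne\beta$, define

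$$
G^{\alpha\beta}(n)=\sum_{n_1+n_2+n_3=n}C_{\alpha i}(n_1)B_{ij}(n_2)D_{j\beta}(n_3),\tag{5.2}
$$

where the sum runs over odd integers of both signs. This is a flavor non-singlet analog of the coset supercurrent of [19]. It obeys $G^{\alpha\beta}(n)^\dagger=G^{\beta\alpha}(-n)$.

The three factors anticommute, so there is no ordering ambiguity, and only finitely many terms act on a state of given $K$. Commuting with a current rotates each factor and shifts its mode number. The sum is invariant under the shifts, and the color contraction is invariant under the rotation. Thus $G^{\alpha\beta}(n)$ commutes with all the currents, and hence with $P^-$, at any $N$.

The planar meson Hamiltonian does not depend on $N_f$ or on the flavor labels [9]. We may therefore use three distinct flavors $\alpha,\beta,\beta'$. Apply $G^{\alpha\beta}(\mp1)$ to a normalized meson $\phi\propto C_\alpha^\dagger B^\dagger\cdots B^\dagger D^\dagger_{\beta'}|0\rangle$.

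Terms with $n_3>0$ vanish on $\phi$. Terms with three creation operators are absent, since they would raise $K$ by at least three. Terms with $n_1,n_3<0$ annihilate an adjoint quantum and split the meson in two, giving a vector of norm $O(N^0)$. The remaining terms are $-\sqrt{2N}\,q^L_\pm$, with the flavor changed from $\alpha$ to $\beta$. At fixed $K$, we thus have

$$
-\frac{1}{\sqrt{2N}}G^{\alpha\beta}(\mp1)\,\phi=q^L_\pm\phi+O(N^{-1/2}).\tag{5.3}
$$

The same holds for the adjoint operator acting on a meson $\phi'$ with flavors $(\beta,\beta')$. Now divide the exact identity $\langle H\phi',G\phi\rangle=\langle G^\dagger\phi',H\phi\rangle$ by $\sqrt{2N}$ and let $N\to\infty$. We obtain $[q^L_\pm,P^-]=0$ on all single-trace mesons. Starting from a meson with flavors $(\beta',\beta)$ gives the result for $q^R_\pm$.

This proves (D). Together with the commutation relations derived in [9], it establishes the $\mathfrak{osp}(1|4)$ symmetry of the massive mesons for all $K$.

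## 6 Discussion

We have shown that the continuum spectrum of the massless theory is closed under fusion of Kac-Moody blocks, and that DLCQ approaches every point of this spectrum. The thresholds that appear only approximately at finite $K$ are therefore present in the continuum theory, and they do not require large $N$. The picture agrees with the view of the massive excitations as solitons [7,15], although the proof does not assume it.

For $N_f=0$, result (A) places the lightest fermion between $4.5$ and $6$ in units of $g^2N/\pi$, and all bosonic excitations at or above $8$. The large-$N$ numerical values reported in [9] are $5.72$ and $10.8$.

Several questions remain open. We have proved that the spectrum of $\mathcal M_\infty$ is discrete below $4$ and fills the half-line above $4m^2$ in the sectors of (B). We have not proved that it is discrete in between, as the numerical data suggest. Nor have we found a rate of convergence in $K$. The charges (5.2) are conserved at finite $N$, but we have not shown that they close on $\mathfrak{osp}(1|4)$ there. All our results concern the standard light-cone Hamiltonian (2.2), which omits the gauge zero mode.

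It would also be interesting to treat massive quarks. Fusing a screened quark with a screened antiquark in the vacuum and adjoint channels should explain why the bosonic and fermionic mesons of [9] share a threshold. Our argument does not apply directly, because the quark mass term diverges on generic finite vectors.

## A Finite vectors form a core

For a finite vector $u=\sum e_n\otimes u_n$, set $b_n=\sqrt n\,u_n$ and $b_0=0$. Then

$$
\|\hat p^{1/2}u\|^2=\sum_{n\ge1}\|b_n-b_{n-1}\|^2\ge\frac14\sum_{n\ge1}\frac{\|b_n\|^2}{n^2},\tag{A.1}
$$

where the last step is the discrete Hardy inequality. In particular, each $e_n$ is in the domain of $\hat p^{-1/2}$, so finite vectors are in the domain of $\mathbf A$.

Let $F(t)$ equal $1$ for $t\le1$ and $0$ for $t\ge2$, and be linear in between. Put $F_\Lambda=F(L_0/\Lambda)$ for $\Lambda\geq1$, where $L_0$ is the total weight. This cutoff commutes with $\mathsf J$.

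On a weight space of $\mathcal S'$ with weight $h'$, it multiplies $b_n$ by $F_n=F((n+h')/\Lambda)$. The difference $|F_{n+1}-F_n|$ is at most $1/\Lambda$ and vanishes for $n\geq2\Lambda$, so it is at most $2/n$. Writing

$$
F_{n+1}b_{n+1}-F_nb_n=F_{n+1}(b_{n+1}-b_n)+(F_{n+1}-F_n)b_n
$$

and using (A.1), we find $\|\hat p^{1/2}F_\Lambda u\|\le5\|\hat p^{1/2}u\|$. For $\Psi$ in the domain of $\mathbf A$, it follows that

$$
|\langle u,\mathsf JF_\Lambda\Psi\rangle|=|\langle\hat p^{1/2}F_\Lambda u,\mathbf A\Psi\rangle|\le5\,\|\hat p^{1/2}u\|\,\|\mathbf A\Psi\| .
$$

Hence $\|\mathbf AF_\Lambda\Psi\|\le5\|\mathbf A\Psi\|$.

The vectors $F_\Lambda\Psi$ are finite, converge to $\Psi$, and are bounded in the graph norm. They therefore converge weakly in that norm, and suitable convex combinations converge strongly. So finite vectors form a core for $\mathbf A$.

On weight $h$ we have $\|L_{\pm1}\|\le h+1$, so $[P,F_\Lambda]$ is bounded independently of $\Lambda$. If $\Psi$ is also in the domain of $P$, the same argument approximates it in both graph norms at once. This is the form used in Section 4.1.

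Finally, finite vectors of $Q$ are in the domain of $A$, since $1/x$ is integrable in the measure (2.7). Let $A_0$ and $\mathbf A_0$ be the closures of $A$ and $\mathbf A$ restricted to finite vectors. From $\hat p=P\otimes X_\infty$ we have

$$
\mathbf A_0\subset P^{-1/2}\otimes A_0\subset P^{-1/2}\otimes A\subset\mathbf A .
$$

We have just shown that the two ends coincide. Hence $A_0=A$ and $\mathbf A=P^{-1/2}\otimes A$.

## References

[1] G. 't Hooft, "A two-dimensional model for mesons," Nucl. Phys. B75 (1974) 461.

[2] S. Dalley and I. R. Klebanov, "String spectrum of (1+1)-dimensional large N QCD with adjoint matter," Phys. Rev. D47 (1993) 2517.

[3] G. Bhanot, K. Demeterfi, and I. R. Klebanov, "(1+1)-dimensional large N QCD coupled to adjoint fermions," Phys. Rev. D48 (1993) 4980, hep-th/9307111.

[4] H.-C. Pauli and S. J. Brodsky, "Discretized light cone quantization: solution to a field theory in one space one time dimensions," Phys. Rev. D32 (1985) 2001.

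[5] D. Kutasov and A. Schwimmer, "Universality in two-dimensional gauge theory," Nucl. Phys. B442 (1995) 447, hep-th/9501024.

[6] D. J. Gross, I. R. Klebanov, A. V. Matytsin, and A. V. Smilga, "Screening versus confinement in 1+1 dimensions," Nucl. Phys. B461 (1996) 109.

[7] Z. Komargodski, K. Ohmori, K. Roumpedakis, and S. Seifnashri, "Symmetries and strings of adjoint QCD$_2$," JHEP 03 (2021) 103, arXiv:2008.07567.

[8] D. J. Gross, A. Hashimoto, and I. R. Klebanov, "The spectrum of a large N gauge theory near transition from confinement to screening," Phys. Rev. D57 (1998) 6420.

[9] R. Dempsey, I. R. Klebanov, and S. S. Pufu, "Exact symmetries and threshold states in two-dimensional models for QCD," JHEP 10 (2021) 096, arXiv:2101.05432.

[10] U. Trittmann, "On the spectrum of QCD(1+1) with SU($N_c$) currents," hep-th/0110058.

[11] R. Dempsey, I. R. Klebanov, L. L. Lin, and S. S. Pufu, "Adjoint Majorana QCD$_2$ at finite N," JHEP 04 (2023) 107, arXiv:2210.10895.

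[12] E. Katz, G. Marques Tavares, and Y. Xu, "Solving 2D QCD with an adjoint fermion analytically," arXiv:1308.4980.

[13] W. Sun, "Supersymmetric QCD$_2$ with massless quarks in the Veneziano limit," arXiv:2612.42727.

[14] D. Delmastro, J. Gomis, and M. Yu, "Infrared phases of 2d QCD," arXiv:2108.02202.

[15] C. Córdova, D. García-Sepúlveda, and N. Holfester, "Particle-soliton degeneracy in 2D quantum chromodynamics," arXiv:2412.21153.

[16] V. G. Knizhnik and A. B. Zamolodchikov, "Current algebra and Wess-Zumino model in two dimensions," Nucl. Phys. B247 (1984) 83.

[17] H. T. Koelink and J. Van der Jeugt, "Convolutions for orthogonal polynomials from Lie and quantum algebra representations," SIAM J. Math. Anal. 29 (1998) 794.

[18] A. Tsuchiya and Y. Kanie, "Vertex operators in conformal field theory on $\mathbb P^1$ and monodromy representations of braid group," Adv. Stud. Pure Math. 16 (1988) 297; A. Wassermann, "Operator algebras and conformal field theory III," Invent. Math. 133 (1998) 467.

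[19] P. Goddard, A. Kent, and D. Olive, "Unitary representations of the Virasoro and super-Virasoro algebras," Commun. Math. Phys. 103 (1986) 105.
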